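# Analytic torsion for fibred boundary metrics: a proof by $L^2$ estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lye and Vertman showed that the renormalized analytic torsion of a manifold with a fibred boundary metric is well defined, is invariant under decaying perturbations, satisfies a gluing formula, and is related to the torsion of a wedge space. We reprove these results, under weaker hypotheses, without a pseudodifferential calculus and without any earlier gluing theorem. The tools are holomorphic dependence on the metric, a Hardy inequality, and a homotopy that reduces gluing to a finite determinant.

**Contents.** 1. Introduction. 2. Statement of the main results. 3. Heat kernel near infinity. 4. Heat operator for large times. 5. Asymptotics of the renormalized heat trace. 6. Analytic torsion under deformations. 7. The gluing formula. 8. Comparing $\phi$- and wedge manifolds.

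## 1. Introduction: analytic torsion and its renormalization

### 1.1. Ray–Singer torsion

Let $(M,g)$ be an oriented Riemannian manifold of dimension $m$, and let $E$ be a flat complex vector bundle with a parallel Hermitian metric. On $E$-valued forms put $D=d+d^*$ and $\Delta=D^2$. Write $P$ for the projection onto $\ker\Delta$, $N$ for the degree operator, $\operatorname{Str}=\operatorname{Tr}((-1)^N\,\cdot)$, and $\|\cdot\|_1$ for the trace norm.

If $M$ has an end with radial function $r$, set
$$\mathscr T_k(t,R)=\operatorname{Tr}(1_{r\le R}\,e^{-t\Delta_k}),\qquad \theta_k(t)=\operatorname*{LIM}_{R\to\infty}\mathscr T_k(t,R),\qquad \Theta=\sum_k(-1)^kk\,\theta_k .$$
Here LIM is the constant term of the asymptotic expansion. On a compact space, $\theta_k$ is the usual heat trace. Define
$$\zeta(z,\Delta_k)=\frac1{\Gamma(z)}\Big(\int_0^1+\int_1^\infty\Big)t^{z-1}\theta_k(t)\,dt,\qquad \log T=\frac12\sum_k(-1)^kk\,[z]\,\zeta(z,\Delta_k).\tag{1.1}$$
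The two integrals are continued meromorphically one at a time, and $[z]$ is the coefficient of $z$ in the Laurent series at $0$. On closed manifolds this is the torsion of Ray and Singer [RS].

### 1.2. The torsion norm

Reduced $L^2$-cohomology is identified with $\ker\Delta$. We put
$$\det H^*_{(2)}=\bigotimes_k(\det H^k_{(2)})^{(-1)^{k+1}},\qquad \|\cdot\|^{RS}=T\,\|\cdot\|_{L^2}.$$
This line is dual to the one written in [LV]. It is the choice for which $T\|\cdot\|_{L^2}$ is metric independent, as the example of an interval shows.

### 1.3. Earlier work

Guillarmou and Sher [GS] defined the renormalized torsion of asymptotically conic manifolds, and Talebi [Ta] considered nontrivial fibres. The three theorems below are the main results of Lye and Vertman [LV]. Their proof rests on the microlocal constructions of the low energy resolvent [GTV] and of the heat kernel [TV], on the pushforward theorem, and on the gluing theorems of Lesch [Le2] and Vertman [Ve]. We use none of these. In exchange, we obtain only the leading terms of the heat trace at large times, which are all that (1.1) needs.

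Several ideas are borrowed.

- The resolvent bound in Lemma 3.1 is an elementary case of the theory of perturbed Hodge–Dirac operators [AKM].
- Carron [Ca] derived exact sequences in reduced cohomology from Hardy-type inequalities at infinity. Fredholm counterparts of Lemma 4.1 appear in [HHM, KR].
- The identification operator in Proposition 4.3 is in the style of Post [Po].
- Folding a collar and applying a gauge transformation comes from Vishik [Vi] and Lesch [Le2]. Spectral shifts and mapping cones were used for determinants and torsion in [BFK1, BFK2].
- Lemma 6.2 is the Ray–Singer variation argument, and §8 follows [LV, §9 and Appendix C].

### 1.4. Standard facts

Put $\Lambda(t)=1+t^{-q}$, where $q$ is large and depends only on $m$. We use the following facts. A compact boundary with product metric and relative or absolute conditions is handled by doubling.

**(F1)** In bounded geometry, $\|\nabla u\|\le C(\|Du\|+\|u\|)$, and $\|1_U\nabla^je^{-t\Delta}\|_1\le C\Lambda(t)$ for unit balls $U$ and $j\le1$. As $t\to0$, the heat kernel on the diagonal has a uniform expansion in the powers $t^{j-m/2}$, with local coefficients [Gi, CGT].

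**(F2)** Finite propagation speed [CGT]. Suppose two such operators agree within distance $\ell\ge1$ of a set $U$. Then their heat kernels on the diagonal over $U$ differ by $O(\Lambda(t)e^{-c\ell^2/t})$. The norms $\|1_Ue^{-t\Delta}\|_1$ differ by this bound times the number of unit balls needed to cover $U$. For fixed $U$ and $\ell>0$, localized traces agree up to $O(t^\infty)$, also near a cone tip or an edge.

**(F3)** If two metrics on a closed manifold are $C$-quasi-isometric, the $j$-th eigenvalues of their Hodge Laplacians agree up to a factor depending only on $C$ and $m$. This follows from min–max [Do].

**(F4)** Let $\mathscr C=(0,\infty)\times B$ carry the metric $dr^2+r^2g_B$ and a flat bundle pulled back, with any Hermitian metric, from the closed manifold $B$. For the minimal or maximal extension of $d$, the operator $1_{r\le1}e^{-t\Delta_{\mathscr C}}$ is trace class [Ch, Le1].

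Let $n=\dim\mathscr C$. By scaling, $\operatorname{Tr}(1_{r\le R}e^{-t\Delta_{\mathscr C}})=\mathscr T_{\mathscr C}(R/\sqrt t)$ in each degree. Also, the pointwise trace at time $1$ and radius $r$ is $r^{-n}$ times that at time $r^{-2}$ and radius $1$. So (F1) and (F4) give, as $\rho\to\infty$,
$$\mathscr T_{\mathscr C}(\rho)\sim c'\log\rho+\sum_{j\le n}c_j\rho^j,\qquad \|1_{r\le\rho}\,e^{-\Delta_{\mathscr C}}\|_1=O(\rho^n).\tag{1.2}$$

## 2. Statement of the main results

### 2.1. Fibred boundary metrics

Let $M$ be the interior of a compact manifold $\overline M$ whose boundary fibres as $\phi:\partial M\to B$, with closed fibre $F$. Let $x=1/r$ be a boundary defining function, and put $b=\dim B\ge1$ and $n=b+1$. A $\phi$-metric has the form
$$g_\phi=g_0+\mathfrak h,\qquad g_0=dr^2+r^2\phi^*g_B+g_F$$
near infinity. The coefficients of $\mathfrak h$ in the frame $dx/x^2,\ dy/x,\ dz$ are smooth up to $x=0$, where $y$ and $z$ are base and fibre coordinates.

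The fibre-harmonic $E$-valued forms make up a flat bundle $\mathscr H\to B$. Let $D_B$ and $N_B$ be the Gauss–Bonnet and degree operators on $\Omega^*(B,\mathscr H)$. On the cone $\mathscr C$ over $B$ with coefficients in $\mathscr H$, the usual unitary rescaling to $L^2(dr)$ gives
$$D_{\mathscr C}=\gamma\Big(\partial_r+\frac Sr\Big),\qquad \gamma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S=\begin{pmatrix}N_B-\frac b2&D_B\\ D_B&\frac b2-N_B\end{pmatrix}.$$

**Assumption 2.1.** We have $\mathfrak h=O(x^2)$, the map $\phi:(\partial M,\phi^*g_B+g_F)\to(B,g_B)$ is a Riemannian submersion, and $\operatorname{spec}S\cap[-\frac12,\frac12]=\varnothing$.

This follows from [LV, Assumption 2.1]. Indeed, the spectral hypothesis taken there from [GTV] says that $(S+\frac12)^2-\lambda^2$ is invertible for $|\lambda|\le1$, so $\operatorname{spec}S$ misses $[-\frac32,\frac12]$. Our condition is the one used in [KR]. It makes $D_{\mathscr C}$ essentially self-adjoint [BS].

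We call a metric $g=g_\phi+h$ *admissible* if $|\nabla^jh|=O(x^{n+\alpha})$ for all $j$ and some $\alpha>0$. We may take $\alpha\le1$. When $g$ is again a $\phi$-metric, as in [LV], the bounds for $j\ge1$ follow from the bound for $j=0$.

### 2.2. First main result: existence and invariance

**Theorem 2.2.** *Under Assumption 2.1 the following hold.*

1. *For every admissible metric, $H^*_{(2)}(M,E)$ is finite dimensional and each $\zeta(z,\Delta_k)$ is meromorphic near $z=0$. Thus $T(M,E;g)$ is well defined. This remains true if $M$ also has a compact product boundary with relative or absolute conditions.*
2. *The norm $\|\cdot\|^{RS}$ is the same for $g_\phi$ and for every admissible $g_\phi+h$.*

### 2.3. Second main result: gluing

Let $\Sigma=\{1\}\times\partial M$ cut $M$ into the end $M_1$ and the compact part $M_2$.

**Theorem 2.3.** *Impose Assumption 2.1, and let the metric be a product near $\Sigma$. Then the long sequence of $(M,M_2)$ in reduced $L^2$-cohomology is exact. The induced isomorphism*
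$$\Phi:\det H^*_{(2)}(M_1,\Sigma,E)\otimes\det H^*(M_2,E)\to\det H^*_{(2)}(M,E)$$
*satisfies*
$$\|u\|^{RS}_{(M_1,\Sigma)}\,\|v\|^{RS}_{M_2}=2^{\chi(\Sigma,E)/2}\,\|\Phi(u\otimes v)\|^{RS}_M .$$

The vanishing conditions on $H^*(\partial M,E)$ in [LV, Assumption 8.1] are not needed.

### 2.4. Third main result: wedge degeneration

We use the setting of [LV, §9]. Let $\partial M=B\times F$, and let $g_\phi=dr^2+r^2g_B+g_F$ on $\mathscr U_\phi=[1,\infty)\times\partial M$. Let $\Omega$ be the union of a compact manifold and $\mathscr U_\omega=(0,1]\times\partial M$, with a metric given on $\mathscr U_\omega$ by the same formula. At $r=0$ use the minimal or the maximal extension of $d$. Glue $M\setminus\mathscr U_\phi$ to $\Omega\setminus\mathscr U_\omega$ to obtain a closed manifold $K$. The flat bundles on $M$ and $\Omega$ are assumed to agree over $\partial M$.

**Theorem 2.4.** *Impose Assumption 2.1, and let $\dim F$ be even. There is a canonical isomorphism $\Phi:\det H^*_{(2)}(M,E)\otimes\det H^*_{(2)}(\Omega,E)\to\det H^*(K,E)$ such that, for every metric on $K$,*
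$$\|u\|^{RS}_M\,\|v\|^{RS}_\Omega=\|\Phi(u\otimes v)\|^{RS}_K .$$
*Equivalently, for $u\otimes v\ne0$,*
$$\log T(K)=\log T(M)+\log T(\Omega)+\log\frac{\|u\|_{L^2}\|v\|_{L^2}}{\|\Phi(u\otimes v)\|_{L^2}} .$$

The last logarithm is missing in [LV, Theorem 2.4], but it is implied by [LV, Theorem 9.1].

## 3. Heat kernel near infinity

In §§3–5 the metric is admissible, a compact product boundary is allowed, and traces are taken in a fixed degree.

### 3.1. Dependence on the metric

Let $Z=\mathbb R^n\times F$ carry a product metric $g_Z$, with $E$ pulled back from $F$. For another metric $g$ on $Z$, let $H_g(t,p)\,d\mathrm{vol}_{g_Z}$ be the pointwise heat trace density.

**Lemma 3.1.** *There are $l$ and $\varepsilon$, independent of $t$ and $p$, such that $g\mapsto H_g(t,p)$ extends holomorphically to the complex ball $\|g-g_Z\|_{C^l}<\varepsilon$. On this ball, $|H_g(t,p)|\le C\Lambda(t)$.*

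*Proof.* Take inner products and adjoints with respect to $g_Z$. The inner product of $g$ is $\langle W\cdot,\cdot\rangle$, for a bundle map $W$ that is close to $1$ and holomorphic in $g$. Then $d_g^*=W^{-1}d^*W$, and $\Delta_g=dd_g^*+d_g^*d$ is a small holomorphic perturbation of $\Delta_{g_Z}$.

Let $\mu\ne0$, $|\arg\mu|\le3\pi/4$ and $u\in H^2$. Put $f=(\Delta_g+\mu)u$, $u_1=d_g^*du$ and $u_2=dd_g^*u$. Since $d^2=0$, we have $\langle Wu_1,u_2\rangle=0$. Therefore
$$\langle Wu_1,f\rangle=\langle Wu_1,u_1\rangle+\bar\mu\langle Wdu,du\rangle,\qquad \langle Wf,u_2\rangle=\langle Wu_2,u_2\rangle+\mu\langle Wd_g^*u,d_g^*u\rangle .$$
Numbers of the form $\langle Wv,v\rangle$ have small argument, so the right sides have modulus at least $c\|u_1\|^2$ and $c\|u_2\|^2$. Hence $\|u_i\|\le C\|f\|$, and so $|\mu|\|u\|\le C\|f\|$. By the elliptic estimate and the continuity method, $\Delta_g+\mu$ is invertible, with inverse bounded by $C/|\mu|$.

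The Cauchy integral now defines $e^{-t\Delta_g}$ holomorphically in $g$ and gives $\|\Delta_g^je^{-t\Delta_g}\|\le C_jt^{-j}$. The adjoint of $\Delta_g$ is conjugate by $W^*$ to an operator of the same form. By elliptic regularity, $e^{-t\Delta_g}:H^{-2m}\to H^{2m}$ is thus holomorphic with norm $O(\Lambda(t))$, if $l$ is large. Sobolev embedding finishes the proof. $\square$

### 3.2. Expansion in the radius

Trivialize $\phi$ over a chart around $y_0\in B$. For small $\xi>0$, define coordinates $Y=(Y_0,Y')\in\mathbb R^n$ by $r=\xi^{-1}+Y_0$ and $y=y_0+\xi Y'$. Then
$$x=\frac{\xi}{1+\xi Y_0},\qquad \frac{dx}{x^2}=-dY_0,\qquad \frac{dy}x=(1+\xi Y_0)\,dY' .$$
So in the frame $dY,dz$, the metric $g_\phi$ is a smooth function $\mathcal G(\xi,\xi Y,z)$, and $g_Z=\mathcal G(0,0,\cdot)$ is a product metric.

Fix a cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and a small $c_0>0$. For $0\le\xi\le c_0$ and $\ell\ge1$, put
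$$g_\xi=g_Z+\chi(\xi|Y|/c_0)\,(\mathcal G(\xi,\xi Y,z)-g_Z),\qquad g_{\xi,\ell}=g_Z+\chi(|Y|/\ell)\,(g_\xi-g_Z).$$
These metrics lie in the half-size ball of Lemma 3.1, and $\|\partial_\xi^jg_{\xi,\ell}\|_{C^l}\le C_j\ell^j$. All constants are uniform in $y_0$.

**Proposition 3.2.** *For each integer $\nu>n$, all $t>0$ and large $R$,*
$$\mathscr T(t,R)=\theta(t)+a_0(t)\log R+\sum_{n-\nu<j\le n,\ j\ne0}a_j(t)R^j+O(\mathcal R),$$
*where $\mathcal R=\Lambda(t)\big(R^{n-\nu}(1+t)^{\nu/2}+R^{-\alpha}\big)$.*

*Proof.* Evaluate all kernels at $Y=0$. Cauchy's estimates and the chain rule give $|\partial_\xi^jH_{g_{\xi,\ell}}|\le C_j\Lambda\ell^j$. By (F2),
$$|H_{g_{\xi,2\ell}}-H_{g_{\xi,\ell}}|\le C\Lambda e^{-c\ell^2/t}.$$
Interpolating between $C^0$ and $C^{2j}$ in $\xi$ bounds the $j$-th derivative of this difference by $C_j\Lambda\ell^je^{-c\ell^2/2t}$. Summing over $\ell=2^i\sqrt{1+t}$, $i\ge0$, shows that $H_{g_\xi}$ is smooth on $[0,c_0]$, with
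$$|\partial_\xi^jH_{g_\xi}|\le C_j\Lambda(t)(1+t)^{j/2}.$$

Adding $\chi(\xi|Y|/c_0)h$ to $g_\xi$ changes $H_{g_\xi}$ by $O(\Lambda\xi^{n+\alpha})$, again by Lemma 3.1. The resulting metric agrees with that of $M$ for $|Y|\le c_0/\xi$. By (F2), passing to $M$ therefore costs $O(\Lambda e^{-c/(\xi^2t)})=O(\Lambda\xi^\nu t^{\nu/2})$. Now expand $H_{g_\xi}$ by Taylor's formula to order $\nu$ in $\xi=1/r$, and integrate against $r^{n-1}dr\,d\mathrm{vol}_B\,d\mathrm{vol}_F$. $\square$

The constant term can be read off at a finite radius. The functions $1$, $\log\sigma$ and $\sigma^j$ with $0<|j|\le\nu$ are linearly independent on $[1,2]$. Let $e_0,e_1$ be the members of the $L^2$-dual basis that correspond to $1$ and $\log\sigma$, and set
$$\mathcal L_Rf=\int_1^2\big(e_0(\sigma)-e_1(\sigma)\log R\big)f(\sigma R)\,d\sigma .$$
This functional returns the constant term of any linear combination of the listed functions. Hence
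$$\theta(t)=\mathcal L_R\mathscr T(t,\cdot)+O(\mathcal R\log R).\tag{3.1}$$

### 3.3. A trace norm bound

**Lemma 3.3.** *For $\eta>0$, $t\ge1$ and $R=t^{1/2+\eta}$, we have $\|1_{r\le2R}\,e^{-t\Delta}\|_1\le C_\eta t^{(m+1)\eta}$.*

*Proof.* The norm $\|1_Ue^{-t\Delta}\|_1$ decreases in $t$, so a fixed compact set contributes $O(1)$. Cover the rest of $\{r\le2R\}$ by $O(1+\log t)$ boxes $U=\{|Y|\le\ell/4\}\times F$, with $\ell=c_0/\xi\le R$.

The metric $g_\xi+\chi(|Y|/\ell)h$ descends to $(\mathbb R/5\ell\mathbb Z)^n\times F$, where it is uniformly quasi-isometric to the product metric. Put $t'=t\ell^2/R^2\le t$. By (F3), its heat trace at time $t'$ is at most $C(1+\ell/\sqrt{t'})^m\le Ct^{m\eta}$. By (F2),
$$\|1_Ue^{-t\Delta}\|_1\le\|1_Ue^{-t'\Delta}\|_1\le Ct^{m\eta}+C\ell^n\Lambda(t')e^{-ct^{2\eta}}.$$
The last term is bounded. Now sum over the boxes. $\square$

## 4. Heat operator for large times

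### 4.1. A Hardy inequality

On the end, identify $L^2(g)$ with $L^2(g_0)$ by the positive pointwise isometry. Split $d=d_F+d_H+d_R$ into its vertical, horizontal and curvature parts, as in [BL, §III] or [HHM]. Put $D_F=d_F+d_F^*$ and $D_H=d_H+d_H^*$. Let $\Pi$ be the fibrewise projection onto $\ker D_F$, and write $u^\perp=(1-\Pi)u$. Since $d_R=O(x^2)$ and $g-g_0=O(x^2)$,
$$D=D_F+D_H+\mathcal E,\qquad |\mathcal Eu|\le Cx^2(|u|+|\nabla u|),\qquad \Pi D_H\Pi=D_{\mathscr C}.$$

Locally, $d_H=dr\wedge\partial_r+\sum dy^i\wedge\mathcal L_i$, where the $\mathcal L_i$ are Lie derivatives along horizontal lifts and $|dy^i|=O(x)$. Also $d_Fd_H+d_Hd_F=0$. It follows that $[D_H,\Pi]$ is $x$ times a fibrewise bounded operator, and that $D_FD_H+D_HD_F$ is $x$ times a vertical first order operator.

Fix $\delta\in(0,1)$ such that $\operatorname{spec}S$ misses $[-\frac12-2\delta,\frac12+2\delta]$.

**Lemma 4.1.** *Let $w(r)>0$ be Lipschitz with $0\le rw'/w\le1+\delta$. For $u$ satisfying the boundary conditions, if any, with $xwu$ and $wDu$ in $L^2$,*
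$$\|xwu\|\le C(\|wDu\|+\|x^2wu\|).\tag{4.1}$$
*The constant is independent of $w$.*

*Proof.* Using cutoffs, we may assume that $u$ is compactly supported in $\{r\ge r_0\}$, with $r_0$ large.

For $v=u^\perp$, vertical ellipticity gives $\|v\|\le C\|D_Fv\|$ and
$$\|(D_F+D_H)v\|^2\ge\|D_Fv\|^2-C\|xv\|\|D_Fv\|\ge c\|v\|^2 .$$
Commuting $\Pi$ past $D_H$ and using (F1), we obtain
$$\|u^\perp\|\le C(\|Du\|+\|xu\|).\tag{4.2}$$

Next, for a scalar function $v\in C_c^\infty(0,\infty)$ and $\sigma\in\operatorname{spec}S$, integration by parts gives
$$\operatorname{Re}\int\Big(v'+\frac\sigma rv\Big)\,xw^2\bar v\,dr=\int\Big(\sigma+\frac12-\frac{rw'}w\Big)|xwv|^2\,dr .$$
The bracket on the right has constant sign and modulus at least $\delta$. Summing over eigenspaces of $S$, we get on the cone
$$\|xwv\|\le\delta^{-1}\|wD_{\mathscr C}v\|.\tag{4.3}$$

Apply this to $v=\Pi u$, for which $D_{\mathscr C}\Pi u=\Pi Du+O(x)u^\perp-\Pi\mathcal Eu$. With (F1) applied to $x^2wu$, this yields
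$$\|xwu\|\le C(\|wDu\|+\|xwu^\perp\|+\|x^2wu\|).$$
Finally, bound the middle term by applying (4.2) to $xwu$. $\square$

**Corollary 4.2.** *The space $\ker D$ is finite dimensional, and $r^\delta P$ is bounded. For $u\in\operatorname{dom}D$,*
$$\|x^\delta(1-P)u\|\le C\|Du\|^\delta\|u\|^{1-\delta}.\tag{4.4}$$
*If $f\in L^2$ is closed and compactly supported, and $Pf=0$, then $f=dv$ for some $v\in\operatorname{dom}d$.*

*Proof.* Let $\mathcal V$ be the space of forms satisfying the boundary conditions with $xu,Du\in L^2$. Suppose $u\in\mathcal V$ and $Du=0$. Apply (4.1) with $w=\min(r,\rho)^a$ and let $\rho\to\infty$. The choice $a=1$ gives $u\in L^2$. The choice $a=1+\delta$ then gives $\|r^\delta u\|\le C\|u\|$.

By Rellich's lemma, $u\mapsto x^2u$ is compact from $\mathcal V$ to $L^2$. So (4.1) with $w=1$ shows that $D:\mathcal V\to L^2$ has finite dimensional kernel and closed range. For $u\in\operatorname{dom}D$, subtract its projection onto $\ker D$ in the inner product $\langle x\cdot,x\cdot\rangle$. The remainder $u'$ satisfies
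$$\|xu'\|\le C\|Du\|,\qquad \|u'\|\le C\|u\| .$$
Now $(1-P)u=(1-P)u'$ and $\|Pu'\|\le C\|x^\delta u'\|$, so Hölder's inequality gives (4.4).

For $f$ as stated, $|\langle f,u\rangle|=|\langle f,u'\rangle|\le C\|Du\|$. Thus $f=Dv$ with $v\in\operatorname{dom}D$. The form $d^*v=f-dv$ is both closed and coexact, so it vanishes. $\square$

### 4.2. Comparison with the cone

For large $t$, put
$$\kappa=t^{-1/2},\qquad \rho=\kappa^{-1/2},\qquad \epsilon=\kappa^{\delta/2},\qquad \beta=1-\chi(r/\rho).$$
Let $J:L^2(\mathscr C)\to L^2(M)$ multiply a form by $\beta$ and regard the result as a fibre-harmonic form. Then $JJ^*=\beta^2\Pi$ and $J^*J=\beta^2$.

**Proposition 4.3.** $\|e^{-t\Delta}-P-Je^{-t\Delta_{\mathscr C}}J^*\|\le C\epsilon$.

*Proof.* Let $\|u\|+\kappa^{-1}\|Du\|\le1$ on $M$. By Corollary 4.2, and by (4.2) applied to a cutoff of $u$,
$$\|1_{r\le2\rho}(1-P)u\|+\|1_{r\ge\rho}Pu\|+\|1_{r\ge\rho}u^\perp\|\le C\epsilon .\tag{4.5}$$
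Since $(1-P-JJ^*)u=(1-\beta^2)(1-P)u-\beta^2Pu+\beta^2u^\perp$, it follows that
$$\|(1-P-JJ^*)e^{-t\Delta}\|\le C\epsilon .\tag{4.6}$$

Let also $\|v\|+\kappa^{-1}\|D_{\mathscr C}v\|\le1$ on the cone. Then $\|xv\|\le C\kappa$ by (4.3). For smooth compactly supported $v$,
$$(DJ-JD_{\mathscr C})v=\beta'\gamma v+(1-\Pi)O(x)\beta v+\mathcal E\beta v .$$
Pair this with $u$. Use (4.5) on the first two terms, and move the symmetric operator $\mathcal E$ onto $u$ in the third. By density we get, for all such $v$,
$$|\langle Jv,Du\rangle-\langle JD_{\mathscr C}v,u\rangle|\le C\kappa\epsilon .$$
For $|\operatorname{Im}z|=\kappa$, take $v$ and $u$ in the ranges of $(D_{\mathscr C}-z)^{-1}$ and $(D-\bar z)^{-1}$. This gives
$$\|(D-z)^{-1}J-J(D_{\mathscr C}-z)^{-1}\|\le C\epsilon\,\kappa^{-1}(1+|z|/\kappa)^2 .$$
Integrating against $e^{-tz^2}$ over the two lines $\operatorname{Im}z=\pm\kappa$ yields $\|e^{-t\Delta}J-Je^{-t\Delta_{\mathscr C}}\|\le C\epsilon$. Combine this with the adjoint of (4.6). $\square$

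## 5. Asymptotics of the renormalized heat trace

**Proposition 5.1.** *As $t\to0$, $\theta(t)$ has an asymptotic expansion in the powers $t^{(i-m)/2}$, $i\ge0$. As $t\to\infty$, $\theta(t)=a+a'\log t+O(t^{-\delta'})$ for some $\delta'>0$.*

*Proof.* For $t\le1$ and any $I$, (F1) gives
$$\mathscr T(t,R)=\sum_{i<I}t^{(i-m)/2}U_i(R)+O(R^nt^{(I-m)/2}).$$
The local coefficients are smooth on $\overline M$ up to $O(x^{n+\alpha})$. So $U_i(R)$ is a combination of $1,\log R,R,\dots,R^n$ up to $O(R^{-\alpha})$. By (3.1) with $\nu=n+1$,
$$\theta(t)=\sum_{i<I}t^{(i-m)/2}\operatorname{LIM}U_i+O\big((t^{-q}R^{-\alpha}+R^nt^{(I-m)/2})\log R\big).$$
Take $R=t^{-p}$, choosing first $p$ and then $I$ large. The error becomes smaller than any prescribed power of $t$.

For large $t$, let $\eta=\delta/(8m+8)$ and $R=t^{1/2+\eta}$. Let $\mathbf 1$ be the indicator of $\{r\le\sigma R\}$, where $1\le\sigma\le2$. Put
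$$A=e^{-t\Delta},\qquad A'=P+Je^{-t\Delta_{\mathscr C}}J^* .$$
By Proposition 4.3, Lemma 3.3 and (1.2),
$$|\operatorname{Tr}\mathbf 1(A^2-A'^2)|\le\|A-A'\|\,(\|\mathbf 1A\|_1+\|\mathbf 1A'\|_1)\le C\epsilon\,t^{(m+1)\eta}=Ct^{-\delta/8}.$$
Corollary 4.2 and (4.3) give $\|J^*P\|+\|(1-\beta^2)e^{-t\Delta_{\mathscr C}}\|\le C\epsilon$. So in $\operatorname{Tr}\mathbf 1A'^2$ we may drop the cross terms and the factors $\beta^2$, with an error of the same size. Since $\operatorname{Tr}\mathbf 1P=\dim\ker\Delta+O(R^{-2\delta})$, we obtain
$$\mathscr T(2t,\sigma R)=\dim\ker\Delta+\mathscr T_{\mathscr C}(\sigma R/\sqrt{2t})+O(t^{-\delta/8}).$$
Choose $\nu$ so large that $R^{n-\nu}t^{\nu/2}\le t^{-1}$, and apply $\mathcal L_R$. By (3.1) and (1.2),
$$\theta(2t)=\dim\ker\Delta+c_0-\tfrac12c'\log(2t)+O(t^{-\delta'}),$$
where $c_0$ and $c'$ are the coefficients in (1.2). $\square$

Hence the first integral in (1.1) is meromorphic on $\mathbb C$, and the second is meromorphic for $\operatorname{Re}z<\delta'$. Together with Corollary 4.2, this proves Theorem 2.2(1).

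## 6. Analytic torsion under deformations

### 6.1. Shifting the spectrum

For $\mu>0$, define
$$\log T_\mu=\frac12[z]\,\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-\mu t}\Theta(t)\,dt,\qquad \|\cdot\|_\mu=T_\mu\|\cdot\|_{L^2}.$$
Write $a\simeq a'$ if $a/a'=\mu^c(1+o(1))$ as $\mu\to0$, for some real $c$.

**Lemma 6.1.** *Let $\Theta$ have an expansion in terms $t^{j/2}\log^it$ at $0$, and let $\Theta=a+a'\log t+O(t^{-\delta'})$ at infinity. If $T_\mu\simeq C$ for a constant $C$, then $T=C$.*

*Proof.* For $\Theta=1$ and $\Theta=\log t$, the two integrals in (1.1) cancel, so $\log T=0$. In these two cases $2\log T_\mu$ equals $-\log\mu$ and $\frac12\log^2\mu+O(|\log\mu|)$, respectively. For $\Theta-a-a'\log t$, dominated convergence gives $T_\mu\to T$. So the hypothesis forces $a'=0$, and then $T=C$. $\square$

Both $\log T$ and $\log T_\mu$ are linear in $\Theta$. It therefore suffices to prove each remaining identity for the norms $\|\cdot\|_\mu$, up to $\simeq$. Large time expansions are not needed for intermediate complexes.

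### 6.2. The variation formula

Let $d_s$, $0\le s\le1$, be Hilbert complexes on one graded Hilbert space, with finite dimensional $\ker\Delta_s$. Assume that the $D_s$ have a common domain, on which $d_s$ and $d_s^*$ are smooth in $s$. Assume also that $\dot d_se^{-t\Delta_s}$ and $\dot d_s^*e^{-t\Delta_s}$ have trace norm $O(\Lambda(t))$.

By Duhamel's formula, $e^{-t\Delta_s}-e^{-t\Delta_0}$ is trace class. So the renormalized traces change by ordinary traces, and cyclicity gives
$$\partial_s\Theta_s=-2t\operatorname{Re}\operatorname{Str}\big(N(\dot d_sd_s^*+d_s^*\dot d_s)e^{-t\Delta_s}\big)=-2t\operatorname{Re}\operatorname{Str}(\dot d_sd_s^*e^{-t\Delta_s}).\tag{6.1}$$

**Lemma 6.2.** *Suppose in addition that $d_s=G_sdG_s^{-1}$ for a smooth family of bounded, degree preserving isomorphisms. Put $A_s=\dot G_sG_s^{-1}$. Assume that $\dot d_s=[A_s,d_s]$ on the common domain and that $\|A_se^{-t\Delta_s}\|_1=O(\Lambda(t))$. Put*
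$$\Psi_s(t)=\operatorname{Re}\operatorname{Str}(A_se^{-t\Delta_s}),\qquad \Psi=\int_0^1\Psi_s\,ds .$$
*If $\Psi(t)=\sum_{j=0}^m\psi_jt^{-j/2}+O(t^{1/3})$ as $t\to0$, then $\|G_1\omega\|_\mu\simeq e^{-\psi_0}\|G_0\omega\|_\mu$ for nonzero $\omega$ in the determinant line.*

*Proof.* By cyclicity, (6.1) equals $-2t\operatorname{Re}\operatorname{Str}(A_s\Delta_se^{-t\Delta_s})=2t\,\partial_t\Psi_s$. Integrating by parts in $t$,
$$\log\frac{T_\mu(d_1)}{T_\mu(d_0)}=[z]\,\frac1{\Gamma(z)}\int_0^\infty(\mu t^z-zt^{z-1})e^{-\mu t}\Psi(t)\,dt\ \longrightarrow\ \Psi(\infty)-\psi_0\qquad(\mu\to0).$$
Here $\Psi(\infty)=\int_0^1\operatorname{Re}\operatorname{Str}(A_sP_s)\,ds$, because $A_se^{-\Delta_s}$ is trace class and $e^{-t\Delta_s}\to P_s$ strongly.

The harmonic representative $v_s$ of a class $G_s[v]$ satisfies $\dot v_s\in A_sv_s+\overline{\operatorname{ran}d_s}$. Hence $\partial_s\log\|G_s\omega\|_{L^2}=-\operatorname{Re}\operatorname{Str}(A_sP_s)$, which cancels $\Psi(\infty)$. $\square$

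### 6.3. Proof of Theorem 2.2(2)

Let $g_s=g_\phi+sh$. Write its inner product as $\langle W_s\cdot,\cdot\rangle$, and put $G_s=W_s^{1/2}$. Then $d_s$ is unitarily equivalent to the de Rham complex of $g_s$, and the common domain is $H^1$. The coefficients of $A_s$, $\dot d_s$ and $\dot d_s^*$ are $O(x^{n+\alpha})$, which is integrable. Summing (F1) over unit balls gives the required trace bounds.

We have $\Psi_s=\frac12\operatorname{Str}(*_s^{-1}\dot*_s\,e^{-t\Delta_{g_s}})$, which has an expansion in the powers $t^{j-m/2}$. If $m$ is odd, there is no constant term. If $m$ is even, then $*_s$ preserves parity, commutes with the Laplacian and anticommutes with $*_s^{-1}\dot*_s$, so all coefficients vanish. Thus $\psi_0=0$, and Lemmas 6.2 and 6.1 finish the proof. $\square$

The same argument applies to a change of metric with compact support in the smooth part of a closed or wedge space. Such a change preserves $\|\cdot\|_\mu$ up to $\simeq$.

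## 7. The gluing formula

We prove slightly more than Theorem 2.3, for use in §8.

**Proposition 7.1.** *Let $X=M_1\cup_\Sigma M_2$ have a product metric near $\Sigma$. Let $M_1$ be compact or have an admissible end. Let $M_2$ be compact, possibly with a wedge as in §2.4. Then the long sequence of $(X,M_2)$ in reduced cohomology is exact, and*
$$\|u\|_{\mu,(M_1,\Sigma)}\,\|v\|_{\mu,M_2}\simeq2^{\chi(\Sigma,E)/2}\,\|\Phi(u\otimes v)\|_{\mu,X}.$$

*Proof.* Use one prime for the relative complex of $M_1$ and two primes for the absolute complex of $M_2$. The operator $\Delta''$ has discrete spectrum.

Identify the two collars of $\Sigma$ by reflection, and let $\tau\ge0$ be the distance to $\Sigma$. A form on $X$ becomes a pair $(\omega_1,\omega_2)$. The pair lies in $\operatorname{dom}d$ exactly when both parts lie in the maximal domain at $\Sigma$ and $\omega_1-\omega_2$ satisfies the relative condition there.

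Choose $\psi(\tau)\in[0,1]$, equal to $1$ near $\tau=0$ and supported in the collar. Define the bounded operator $f=d\psi\wedge:L^2(M_2)\to L^2(M_1)$, which satisfies $d'f+fd''=0$. For any bounded $\varphi$ with this property, write
$$d[\varphi]=\begin{pmatrix}d'&\varphi\\0&d''\end{pmatrix}.$$
We pass from $X$ to $d[f]$, then to $d[fP'']$, and then to $d[0]$.

*Two preliminary estimates.* Let $U$ be the union of $M_2$ and the collar in $M_1$. For all complexes below, $\|1_Ue^{-t\Delta}\|_1=O(\Lambda(t))$. For differential operators this follows from (F1), (F2) and (F4). Moreover, a finite rank perturbation $V$ of $D$ changes $e^{-tD^2}$ by at most $C\sqrt t\,\|V\|_1$ in trace norm. To see this, write $e^{-tD^2}$ as a Fourier integral of $e^{i\sigma D}$ and use Duhamel's formula. This gives all trace bounds required in §6.2.

Next, consider $d[0]+d\tau\wedge\Gamma(\tau)$, where $\Gamma$ is a $2\times2$ matrix function supported in the open collar. Let $A(\tau)$ be a matrix function supported in the collar and constant near $\tau=0$. Then
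$$\operatorname{Str}(Ae^{-t\Delta})=\tfrac12\chi(\Sigma,E)\big(A_{22}(0)-A_{11}(0)\big)+O(\sqrt t).\tag{7.1}$$
Indeed, by (F2) we may compute on $[0,\infty)\times\Sigma$. There the supertrace factors, and $\Sigma$ contributes $\chi(\Sigma,E)$ by the McKean–Singer formula. On the half line, the interior terms of order $t^{-1/2}$ cancel between degrees $0$ and $1$. A Neumann endpoint contributes $\frac14$ and a Dirichlet endpoint $-\frac14$. This gives (7.1).

*Step 1: from $X$ to $d[f]$.* Let $G_s$ be the identity off the collar, and on the collar put
$$G_s=(1-s)\begin{pmatrix}\cos\frac{\pi\psi}4&-\sin\frac{\pi\psi}4\\ \sin\frac{\pi\psi}4&\cos\frac{\pi\psi}4\end{pmatrix}+s\begin{pmatrix}1&-\psi\\0&1\end{pmatrix}.$$
Its determinant is positive. Near $\tau=0$, its first row is $p_s(1,-1)$ and it maps $(1,1)$ to $(0,p_s')$, where
$$p_s=\frac{1-s}{\sqrt2}+s,\qquad p_s'=(1-s)\sqrt2+s .$$
Hence $G_s$ maps $\operatorname{dom}d$ onto $\operatorname{dom}d'\oplus\operatorname{dom}d''$, and $G_sdG_s^{-1}$ has the form considered in (7.1). The map $G_0$ is unitary, and $G_1dG_1^{-1}=d[f]$.

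At $\tau=0$ we have $A_{11}=\dot p_s/p_s$ and $A_{22}=\dot p_s'/p_s'$. So (7.1) gives $\psi_0=-\frac12\chi(\Sigma,E)\log2$. By Lemma 6.2,
$$\|G_1\omega\|_{\mu,d[f]}\simeq2^{\chi(\Sigma,E)/2}\|\omega\|_{\mu,X}.\tag{7.2}$$

*Step 2: from $d[f]$ to $d[f_0]$, where $f_0=fP''$.* Let $L=(d'')^*(\Delta'')^{-1}(1-P'')$, extended by zero on $L^2(M_1)$. Then $d''L+Ld''=1_{M_2}-P''$. Put $A=fL$ and $G_s=1+sA$. Since $A^2=0$, we find $A_s=A$ and
$$d_s:=G_s\,d[f_0]\,G_s^{-1}=d[f_0+s(f-f_0)],\qquad d_sL+Ld_s=1_{M_2}-P''+sA .$$
The supertrace of $(d_sL+Ld_s)e^{-t\Delta_s}$ is zero. Therefore
$$s\Psi_s(t)=\operatorname{Str}(P''e^{-t\Delta_s})-\operatorname{Str}(1_{M_2}e^{-t\Delta_s}).$$
The first term is $\operatorname{Str}P''+O(\sqrt t)$, because $D_sP''$ is bounded.

In the second term we may replace $d_s$ by $d[sf]$ at a cost of $O(\sqrt t)$, since the two differ by an operator of finite rank. By (7.1) and (F2), the result is independent of $s$ up to $O(\sqrt t)$. At $s=0$ it equals $\operatorname{Str}e^{-t\Delta''}=\operatorname{Str}P''$.

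Thus $|\Psi_s(t)|\le C\min(\sqrt t/s,\Lambda(t))$, and so $\Psi(t)=O(\sqrt t\,|\log t|)$ as $t\to0$. By Lemma 6.2, the isomorphism $1+A$ preserves $\|\cdot\|_\mu$ up to $\simeq$.

The isomorphisms $G_1$ of Steps 1 and 2 induce the identity on the subcomplex $d'$ and on the quotient $d''$. They therefore preserve the long sequence.

*Step 3: from $d[f_0]$ to $d[0]$.* Let $d_s=d[sf_0]$. On $\ker d'$, which contains $\operatorname{ran}f_0$, we have $\Delta_s=\Delta'+s^2f_0f_0^*$ and $P''d_s^*=sf_0^*$. Let
$$Q=f_0^*(\Delta'+\mu)^{-1}f_0,$$
an operator on the finite dimensional space $\ker\Delta''$. By (6.1), cyclicity and the resolvent identity,
$$\partial_s\log T_\mu=-\operatorname{Str}\big(f_0d_s^*(\Delta_s+\mu)^{-1}\big)=\operatorname{Str}\big(sQ(1+s^2Q)^{-1}\big).$$
Integrating in $s$ gives
$$\frac{T_\mu(d[f_0])}{T_\mu(d[0])}=\prod_k\det(1+Q_k)^{(-1)^k/2}.\tag{7.3}$$

The connecting map of the long sequence is $\partial=P'f_0$. Split $\ker\Delta''=V_0\oplus V_1$ orthogonally, with $V_0=\ker\partial$. By Corollary 4.2, or by Hodge theory if $M_1$ is compact, there is a linear map $w:V_0\to(\ker d')^\perp$ with $d'w=f_0$ on $V_0$.

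As $\mu\to0$, the spectral theorem gives:

- on $V_1$, $\mu Q\to\partial^*\partial$;
- on $V_0$, $Q=w^*\Delta'(\Delta'+\mu)^{-1}w\to w^*w$;
- the off-diagonal blocks of $\sqrt\mu\,Q$ tend to $0$, because $\sqrt\mu\,(d')^*(\Delta'+\mu)^{-1}\to0$ strongly.

Consequently
$$\det(1+Q_k)\simeq\lambda_k:=\det(\partial^*\partial|_{V_1^k})\,\det(1+w^*w|_{V_0^k}).$$

A pair $(\omega_1,\omega_2)$ is harmonic for $d[f_0]$ exactly when
$$\omega_2\in\ker\Delta'',\qquad d'\omega_1=-f_0\omega_2,\qquad (d')^*\omega_1=0,\qquad f_0^*\omega_1=0 .$$
So the harmonic space is the orthogonal sum
$$(\ker\Delta'\ominus\operatorname{ran}\partial)\ \oplus\ \{(-wv_0,v_0):v_0\in V_0\}.$$
This proves that the long sequence is exact. Evaluating $\Phi$ on orthonormal bases of $V_0$, $V_1$ and $\ker\Delta'\ominus\operatorname{ran}\partial$ gives
$$\|\Phi(u\otimes v)\|_{L^2,\,d[f_0]}=\|u\|_{L^2}\|v\|_{L^2}\prod_k\lambda_k^{-(-1)^k/2}.$$
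The product cancels (7.3) up to $\simeq$. Hence $\|\Phi(u\otimes v)\|_{\mu,d[f_0]}\simeq\|u\|_\mu\|v\|_\mu$. Together with Step 2 and (7.2), this proves the proposition. $\square$

Proposition 5.1 applies to both $M$ and $M_1$. So Theorem 2.3 follows from Proposition 7.1 and Lemma 6.1.

## 8. Comparing $\phi$- and wedge manifolds

Let $\mathscr U=\mathscr C\times F$ be the model wedge, with metric $dr^2+r^2g_B+g_F$.

**Lemma 8.1.** *We have $H^*_{(2)}(\mathscr U,E)=0$. If $\dim F$ is even, then $\Theta_{\mathscr U}(t)=a+a'\log t$ for all $t>0$, and hence $T(\mathscr U)=1$.*

*Proof.* A unitary flat bundle on $B\times F$ is an orthogonal sum of bundles $E_B\boxtimes E_F$, so we may assume that $E$ has this form. Let $\Delta_{\mathscr C}$ now have coefficients in $E_B$. The heat operator of $\mathscr U$ is $e^{-t\Delta_{\mathscr C}}\otimes e^{-t\Delta_F}$.

The projection $P_{\mathscr C}$ onto $\ker\Delta_{\mathscr C}$ commutes with dilations. So $\operatorname{Tr}(1_{r\le R}P_{\mathscr C})$, which is finite by (F4), is independent of $R$. Letting $R\to0$ gives $P_{\mathscr C}=0$.

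On $F$ we have $\operatorname{Str}e^{-t\Delta_F}=\chi(F,E_F)$. Since $\dim F$ is even, the Hodge star gives $\operatorname{Str}(Ne^{-t\Delta_F})=\frac12\dim F\cdot\chi(F,E_F)$. Both are independent of $t$. Thus $\Theta_{\mathscr U}$ is a constant linear combination of the renormalized traces of the cone. By (1.2), each of these equals $c_0-\frac12c'\log t$. For such functions the two integrals in (1.1) cancel. $\square$

*Proof of Theorem 2.4.* By (F2) and (1.2), the heat trace of $\Omega$ has a short time expansion of the kind allowed in Lemma 6.1.

Modify the metrics of $M$ and $\Omega$ near $\Sigma=\{r=1\}$ so that both become the same product metric there. Put $M'=M\setminus\mathscr U_\phi$ and $\Omega'=\Omega\setminus\mathscr U_\omega$. Apply Proposition 7.1 to the four decompositions
$$M=\mathscr U_\phi\cup M',\qquad \Omega=\Omega'\cup\mathscr U_\omega,\qquad K=\Omega'\cup M',\qquad \mathscr U=\mathscr U_\phi\cup\mathscr U_\omega ,$$
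each time with relative conditions on the first piece. Since $\det H^*_{(2)}(\mathscr U,E)=\mathbb C$, the four gluing maps define
$$\Phi=(\Phi_K\otimes\Phi_{\mathscr U})\circ(\Phi_M\otimes\Phi_\Omega)^{-1}.$$
The norms of the four pieces and the powers of $2$ cancel, leaving
$$\|u\|_{\mu,M}\,\|v\|_{\mu,\Omega}\simeq\|\Phi(u\otimes v)\|_{\mu,K}\;T_\mu(\mathscr U).$$
By §6.3, this relation persists for the original metrics on $M$, $\Omega$ and $\mathscr U$, and for any metric on $K$. Now apply Lemma 6.1 to $\Theta_M+\Theta_\Omega-\Theta_K-\Theta_{\mathscr U}$, and use $T(\mathscr U)=1$. $\square$
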